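\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pt}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ca}{\operatorname{cap}}

\begin{document}

\title[The Minkowski-type inequality in Schwarzschild space]{The Minkowski-type inequality in Schwarzschild space without inverse mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C42, 35J92, 31C45}
\keywords{Minkowski inequality, outward minimizing, Schwarzschild space, capacity}

\begin{abstract}
We give a short proof of Wei's Minkowski-type inequality for outward minimizing hypersurfaces in Schwarzschild space, and of its equality case. The weak inverse mean curvature flow is replaced by one divergence inequality for a $p$-harmonic function on a compact domain. The proof needs no restriction on the dimension.
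\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$ and $m>0$. The Schwarzschild space of mass $m$ is $M=[s_0,\infty)\times\mathbb S^{n-1}$, where $s_0^{n-2}=2m$, with the metric
\[
g=f^{-2}ds^2+s^2g_{\mathbb S^{n-1}},\qquad f=\sqrt{1-2ms^{2-n}}.
\]
Its boundary is the horizon, and the level sets of $s$ are the slices. In isotropic coordinates $M$ is the exterior of a ball in $\mathbb R^n$, and $g=(1+\frac m2|x|^{2-n})^{4/(n-2)}\delta_{ij}$. If $e_r=f\pt_s$ is the unit radial vector, then
\begin{equation}\label{radial}
\nabla f=(n-2)ms^{1-n}e_r,\qquad \Ric=(n-2)ms^{-n}(g-n\,e_r\otimes e_r),
\end{equation}
and $f$ satisfies the static equations
\begin{equation}\label{static}
\nabla^2f=f\Ric,\qquad \Delta f=0.
\end{equation}

Let $\Omega\subset M$ be a bounded smooth domain whose boundary has one component $\Sigma$ other than the horizon. Either
\begin{itemize}
\item[(i)] $\pt\Omega=\Sigma$, and $\Sigma$ is called null-homologous, or
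\item[(ii)] $\pt\Omega=\Sigma\cup\pt M$, and $\Sigma$ is called homologous to the horizon.
\end{itemize}
We call $\Sigma$ \emph{outward minimizing} if $|\Sigma|\le|\pt E\setminus\pt M|$ for every bounded smooth open set $E\supset\Omega$. Thus the horizon is regarded as filled in. This convention is immaterial in case (ii). In case (i) it is the one on which the proof in \cite[\S4.2]{Wei} relies, and the theorem would be false if the area of the horizon were charged to $E$ (Remark \ref{convention}). We write $H$ for the mean curvature with respect to the outer normal, and $\omega=|\mathbb S^{n-1}|$.

\begin{thm}\label{main}
Let $n\ge3$ and let $\Sigma$ be outward minimizing. Then
\begin{equation}\label{mink}
\frac1{(n-1)\omega}\int_\Sigma fH\ \ge\ \Big(\frac{|\Sigma|}{\omega}\Big)^{\frac{n-2}{n-1}}-2m,
\end{equation}
with equality if and only if $\Sigma$ is a slice.
\end{thm}

Brendle, Hung and Wang \cite{BHW} proved \eqref{mink} for mean convex star-shaped hypersurfaces. Theorem \ref{main} is due to Wei \cite{Wei}, who assumes $n<8$ in case (i). McCormick \cite{Mc} and Harvie and Wang \cite{HW} extended it to asymptotically flat static manifolds, with the same restriction in that case. These three papers rest on the weak inverse mean curvature flow of Huisken and Ilmanen \cite{HI}. Besides its existence, they need the regularity of its level sets, the convergence of their weak mean curvatures, a jump across the horizon, and the blow-down lemma. In $\mathbb R^n$, Agostiniani, Fogagnolo and Mazzieri \cite{AFM} found a proof by $p$-harmonic functions, which Benatti, Fogagnolo and Mazzieri \cite{BFM} carried over to nonnegative Ricci curvature. The recent proofs for all mean convex surfaces \cite{FM26,LL} concern $\mathbb R^3$.

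Our proof is closest to \cite{AFM,BFM}. Apart from calculus and linear elliptic theory, it uses only the basic facts about $p$-harmonic functions on a compact domain listed in Theorem \ref{reg}, and the Euclidean isoperimetric inequality. It needs no flow, no regularity theory for minimizing hypersurfaces, and no asymptotic analysis of solutions. The Euclidean Minkowski inequality is not used.

For a compact set $K\subset M$, call a compactly supported Lipschitz function $\phi:M\to[0,1]$ \emph{admissible} if $\phi=1$ on $K\cup\pt M$, and put
\[
\ca K=\inf\Big\{\int_M|\nabla\phi| : \phi\text{ admissible for }K\Big\}.
\]
Replacing $\phi$ by $\min\{1,(1+\delta)\phi\}$, we may assume that $\phi=1$ near $K\cup\pt M$. By mollification, Sard's theorem and the coarea formula, $\ca K$ is the infimum of the areas of smooth hypersurfaces enclosing $K\cup\pt M$. Hence an outward minimizing $\Sigma$ satisfies
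\begin{equation}\label{om}
H\ge0,\qquad |\Sigma|\le\ca\overline\Omega,
\end{equation}
and these are the only properties we use. Set
\[
\alpha=\frac{n-2}{n-1},\qquad F(a)=(n-1)\omega\big((a/\omega)^\alpha-2m\big),
\]
so that \eqref{mink} reads $\int_\Sigma fH\ge F(|\Sigma|)$. Let $K_\tau$ be obtained by moving the boundary of $K$ outward with speed $f$ for time $\tau$. We prove that
\begin{equation}\label{growth}
\ca K_\tau\ \ge\ \ca K+\tau F(\ca K).
\end{equation}
On the other hand, the capacity initially grows at a rate of at most $\int_\Sigma fH_+$, where $H_+=\max\{H,0\}$. This gives \eqref{mink}. The estimate \eqref{growth} also controls the first variation of the capacity when equality holds, and this gives the rigidity.

Several ingredients are borrowed. The use of \eqref{static} to cancel the Ricci term comes from \cite{BHW}. The substitution $w=-(p-1)\log v$ and a gradient bound uniform in $p$ are due to Moser \cite{Mo}; see also \cite{KN}. The limit $p\to1$ follows \cite{AFM,FM}, and the idea of letting an isoperimetric inequality replace the analysis at infinity is taken from \cite{BFM}. The estimate \eqref{growth} is an analogue of the Brunn--Minkowski inequalities for capacity in $\mathbb R^n$ \cite{Bo,Ak}, which we do not use.

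Section \ref{s2} introduces the $p$-harmonic potential, and Section \ref{s3} proves the divergence inequality. Section \ref{s4} derives \eqref{growth}, and Section \ref{s5} proves Theorem \ref{main}.

\section{The $p$-harmonic potential}\label{s2}

A \emph{region} is the closure $K$ of a bounded smooth open set such that $\Sigma=\pt K\setminus\pt M$ is a closed hypersurface, possibly disconnected, in the interior of $M$. So $K$ either contains the horizon or is disjoint from it. Let $\rho$ be the signed distance from $\Sigma$ in the metric $f^{-2}g$, positive outside $K$. Fix $\tau_0>0$ such that the normal coordinates of this metric are valid near $\{0\le\rho\le\tau_0\}$. For $0\le\tau\le\tau_0$ put
\[
K_\tau=K\cup\{\rho\le\tau\},\qquad\Sigma_\tau=\{\rho=\tau\}.
\]
The hypersurfaces $\Sigma_\tau$ move outward with speed $f$.

Until the end of \S\ref{s41} we assume that $K$ contains the horizon. Fix $s_1$ with $K_{\tau_0}\subset\{s<s_1\}$. Given $L\ge2$, $0<\ep<1$ and $0\le\tau\le\tau_0$, let $p=1+\ep$, let $S$ be the slice $s=s_1e^L$, and let $D$ be the compact set between $\Sigma_\tau$ and $S$. Define
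\[
I(\tau)=\inf\Big\{\int_D|\nabla v|^p:\ v=1\text{ on }\Sigma_\tau,\ v=e^{-L/\ep}\text{ on }S\Big\}.
\]
Constants $C$ and $O(\cdot)$ may depend on $K$ and $L$, but not on $\ep$ or $\tau$.

\begin{thm}[\cite{HKM,DB,To,Li}]\label{reg}
The infimum is attained by a unique function $v$. It satisfies $e^{-L/\ep}\le v\le1$ and solves $\dv(|\nabla v|^{p-2}\nabla v)=0$ weakly, and the weak comparison principle holds for this equation. Up to the boundary of $D$, the function $v$ is of class $C^1$, and it is smooth where $\nabla v\ne0$.
\end{thm}

Put
\[
w=-\ep\log v,\qquad W=|\nabla w|,\qquad J=e^{-w}W^\ep .
\]
Then $0\le w\le L$, with $w=0$ on $\Sigma_\tau$ and $w=L$ on $S$. Where $W>0$, let $\nu=\nabla w/W$, let $A$ and $H$ be the second fundamental form and mean curvature of the level sets of $w$, and let $\top$ denote the projection onto these level sets. The field $J\nu=-\ep^\ep|\nabla v|^{p-2}\nabla v$ is continuous on $D$ and divergence free. Therefore
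\begin{equation}\label{eq}
\nabla\log J=-H\nu+\ep\nabla^\top\log W,\qquad \ep\,\pt_\nu W=W(W-H).
\end{equation}
Since $\nabla_\nu\nu=\nabla^\top\log W$, commuting derivatives gives the classical identity
\begin{equation}\label{boch}
\dv Y=H^2-|A|^2-\Ric(\nu,\nu),\qquad Y:=H\nu-\nabla_\nu\nu .
\end{equation}
By \eqref{eq} we can also write
\begin{equation}\label{Y}
Y=W\nu-P\nabla\log W,\qquad P=\mathrm{Id}-(1-\ep)\nu\otimes\nu\ \ge\ \ep\,\mathrm{Id}.
\end{equation}

\begin{lem}\label{grad}
$W\le C$ on $D$.
\end{lem}

\begin{proof}
At a positive interior maximum of $W$ we have $H=W$ by \eqref{eq}, and $\dv Y\ge H^2$ by \eqref{Y}. So \eqref{boch} gives $W^2/(n-1)\le|A|^2\le-\Ric(\nu,\nu)\le C$.

On $\pt D$ we use barriers. A function $u$ is an upper (lower) barrier for $w$ if $X_u=e^{-u}|\nabla u|^{\ep-1}\nabla u$ has nonpositive (nonnegative) divergence. Let $d$ be the $g$-distance to $K_\tau$. It is smooth, with bounded Laplacian, on a strip $\{0\le d\le d_0\}\subset D$, uniformly in $\tau$. If $C\ge L/d_0$ and $C\ge\Delta d$, then $u=Cd$ is an upper barrier there. Thus $w\le Cd$, and $W\le C$ on $\Sigma_\tau$.

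For $u=\log(s/s_1)$ the function $s^{n-1}|X_u|=s_1s^{n-2-\ep}f^\ep$ is increasing in $s$, so $u$ is a lower barrier. Thus $u\le w\le L$ on $D$, with equality on $S$. Hence $W\le|\nabla u|\le C$ on $S$.
\end{proof}

The fluxes of $J\nu$ and $\nabla f$ through $\Sigma_\tau$ are
\[
c=\int_{\Sigma_\tau}W^\ep\le C\qquad\text{and}\qquad b=(n-2)m\omega .
\]
Let $\Xi$ be bounded and piecewise continuous on $[0,L]$. Testing these two divergence free fields with $\int_w^L\Xi$ gives
\begin{equation}\label{flux}
\int_D\Xi(w)JW=c\int_0^L\Xi,\qquad \int_D\Xi(w)\langle\nabla w,\nabla f\rangle=b\int_0^L\Xi .
\end{equation}
By Lemma \ref{grad} we have $W|W^\ep-1|\le C\ep W|\log W|\le C\ep\sqrt W$. Hence
\begin{equation}\label{approx}
JW=e^{-w}W+O(\ep\sqrt W),\qquad \int_D\Xi(w)e^{-w}W=c\int_0^L\Xi+O(\ep\sup|\Xi|).
\end{equation}
Taking $\Xi=e^{t-t/\ep}$ in \eqref{approx} and $\Xi=e^{-t/\ep}$ in \eqref{flux}, we obtain
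\begin{equation}\label{layer}
\int_DvW=O(\ep),\qquad I(\tau)=\ep^{-\ep}(1-e^{-L/\ep})\,c .
\end{equation}

\section{The divergence inequality}\label{s3}

We first compute away from the critical points of $w$. Put $Z=fY+(\pt_\nu f)\nu+\nabla f$. Functions of one variable are always composed with $w$.

\begin{lem}\label{pointwise}
Let $\Psi\ge0$ be smooth on $[0,L]$, and let $\Theta=\ep\big(\Psi'-\frac2{n-1}\Psi\big)$. On $\{W>0\}$ the field $V=\Psi JZ+\Theta fWJ\nu$ satisfies
\begin{equation}\label{divV}
\dv V\le JW\Big[\Big(\Psi'-\frac{\Psi}{n-1}+\Theta'\Big)fW+(2\Psi'+\Theta)\pt_\nu f\Big]+\ep\Psi J\frac{|\nabla f|^2}{4f}.
\end{equation}
\end{lem}

\begin{proof}
We have $\dv((\pt_\nu f)\nu)=H\pt_\nu f+\nabla^2f(\nu,\nu)+\langle\nabla f,\nabla_\nu\nu\rangle$. So \eqref{boch} and \eqref{static} give
\[
\dv Z=f(H^2-|A|^2)+2H\pt_\nu f .
\]
Also $\langle Z,\nu\rangle=fH+2\pt_\nu f$ and $Z^\top=\nabla^\top f-f\nabla^\top\log W$. By \eqref{eq},
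\[
\dv(JZ)=J\Big[-f|A|^2+\ep\big\langle\nabla^\top\log W,\nabla f-f\nabla^\top\log W\big\rangle\Big]\le J\Big[-f|A|^2+\ep\frac{|\nabla f|^2}{4f}\Big].
\]
Since $(n-1)|A|^2\ge H^2\ge2HW-W^2$, it follows that
\[
\dv(\Psi JZ)\le JW\Big[\Psi'(fH+2\pt_\nu f)-\frac{\Psi f}{n-1}(2H-W)\Big]+\ep\Psi J\frac{|\nabla f|^2}{4f}.
\]
As $J\nu$ is divergence free, \eqref{eq} also gives
\[
\dv(\Theta fWJ\nu)=JW\Big[\Theta'fW+\Theta\pt_\nu f+\frac\Theta\ep f(W-H)\Big].
\]
Add the last two formulas. The terms containing $H$ cancel by the choice of $\Theta$.
\end{proof}

\begin{prop}\label{energy}
We have
\begin{equation}\label{en}
\frac1L\int_De^{-\alpha w}fW^2\ \le\ \int_{\Sigma_\tau}fW^p+2(n-1)m\omega+O(\sqrt\ep).
\end{equation}
\end{prop}

\begin{proof}
We apply Lemma \ref{pointwise} with
\[
\Psi(t)=\Psi_0(t)(1-e^{-t/\ep}),\qquad\Psi_0(t)=e^{t/(n-1)}(1-t/L).
\]
Then $\Psi(0)=\Psi(L)=0$, $\Theta(0)=1$ and $\Theta(L)=O(\ep)$. So the flux of $V$ out of $D$ is $-\int_{\Sigma_\tau}fW^p+O(\ep)$.

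We claim that this flux is at most the integral over $\{W>0\}$ of the right side of \eqref{divV}. Keep $\ep$ fixed. Let $\Gamma$ be smooth and convex, with $\Gamma=0$ on $[0,\delta]$, $\Gamma'=1$ on $[2\delta,\infty)$ and $\Gamma''\le2/\delta$. The field $V_\delta=\Gamma'(W)\Psi JZ+\Gamma(W)\Theta fJ\nu$ is smooth on all of $D$, and
\[
\dv V_\delta=\Gamma'\dv V+(\Gamma-W\Gamma')J\,\pt_\nu(\Theta f)+\Gamma''\Psi J\langle Z,\nabla W\rangle .
\]
Here $|\Gamma-W\Gamma'|\le2\delta$. By \eqref{Y},
\[
\langle Z,\nabla W\rangle\le-\ep f|\nabla W|^2/W+C|\nabla W|\le CW/\ep,
\]
so the last term of $\dv V_\delta$ is at most $C\delta^\ep/\ep$. The right side of \eqref{divV} is bounded. The claim follows by applying the divergence theorem to $V_\delta$ and letting $\delta\to0$.

Since $e^{-w/\ep}=v$, differentiation shows that $\ep\Psi'$ and $\Theta$ are $O(v+\ep)$, and that $\Psi'+\ep\Psi''=\Psi_0'+O(v+\ep)$. Hence
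\[
\Psi'-\frac\Psi{n-1}+\Theta'=\Psi_0'-\frac{\Psi_0}{n-1}+O(v+\ep)=-\frac1Le^{w/(n-1)}+O(v+\ep).
\]
By Lemma \ref{grad}, \eqref{approx} and \eqref{layer}, the claim becomes
\[
\frac1L\int_De^{-\alpha w}fW^2\le\int_{\Sigma_\tau}fW^p+2\int_D\Psi'JW\pt_\nu f+O(\ep).
\]
In the last integral replace $JW$ by $e^{-w}W$. By \eqref{approx} and \eqref{layer}, the error is at most $C\int_D(v+\ep)\sqrt W=O(\sqrt\ep)$. What remains is, by \eqref{flux},
\[
2b\int_0^L\Psi'e^{-t}dt=2b\int_0^L\Psi e^{-t}dt\le2b\int_0^\infty e^{-\alpha t}dt=2(n-1)m\omega .\qedhere
\]
\end{proof}

\section{The growth of the capacity}\label{s4}

\begin{prop}\label{grow}
For every region $K$ and $0\le\tau\le\tau_0$ we have $\ca K_\tau\ge\ca K+\tau F(\ca K)$.
\end{prop}

\subsection{The case that $K$ contains the horizon}\label{s41}

We bound the left side of \eqref{en} from below, and then compare the boundary integral in \eqref{en} with the derivative of $I$.

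\begin{lem}\label{iso}
We have $c\ge\ca K-O(\sqrt\ep)$. Moreover, given $\delta>0$, for every sufficiently large $L$ there is $\ep_0>0$ such that
\[
\int_{\Sigma_\tau}fW^p\ge F(\ca K)-\delta\qquad\text{for all }\ep<\ep_0\text{ and }0\le\tau\le\tau_0 .
\]
\end{lem}

\begin{proof}
Let $T=L-1$ and $\beta=n/(n-1)=2-\alpha$. For $0\le t\le T$, let $\phi_t$ equal $1$ on $K_\tau\cup\{w\le t\}$, equal $1-(w-t)/\sqrt\ep$ where $t<w<t+\sqrt\ep$, and vanish elsewhere. By \eqref{approx},
\[
\int_M|\nabla\phi_t|=ce^t+O(\sqrt\ep).
\]
Since $\phi_0$ is admissible for $K$, the first assertion follows.

Extend $\phi_t$ by $1$ to all of $\mathbb R^n$ in isotropic coordinates. The conformal factor is at least $1$, so the Euclidean total variation of $\phi_t$ is at most $ce^t+O(\sqrt\ep)$. By the isoperimetric inequality, the Euclidean volume of $\{w\le t\}$ is at most $\frac\omega n(ce^t/\omega)^\beta+O(\sqrt\ep)$. The Euclidean density of the measure $f^{-1}dv_g$ is bounded outside $K$ and tends to $1$ at infinity. So for each $\eta>0$ there is $C_\eta\ge1$, \emph{independent of $L$}, such that
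\[
U(t):=\int_{\{w\le t\}}f^{-1}\le(1+\eta)\frac\omega n\Big(\frac{ce^t}\omega\Big)^\beta+C_\eta+O(\sqrt\ep).
\]
Consequently
\[
\int_{\{w\le T\}}\frac{e^{-\beta w}}f=e^{-\beta T}U(T)+\beta\int_0^Te^{-\beta t}U\,dt\le(1+\eta)(1+\beta T)\frac\omega n\Big(\frac c\omega\Big)^\beta+C_\eta+O(\sqrt\ep).
\]
Also $\int_{\{w\le T\}}e^{-w}W=cT+O(\ep)$ by \eqref{approx}. As $\alpha+\beta=2$, the Cauchy--Schwarz inequality gives
\[
\frac1L\int_De^{-\alpha w}fW^2\ \ge\ \frac{c^2T^2/L}{(1+\eta)(1+\beta T)\frac\omega n(c/\omega)^\beta+C_\eta}-O(\sqrt\ep).
\]
The quotient is increasing in $c$, so we may replace $c$ by $\ca K$. It then tends to
\[
(1+\eta)^{-1}(n-1)\omega(\ca K/\omega)^\alpha
\]
as $L\to\infty$. Choose $\eta$ small, then $L$ large, then $\ep$ small, and apply Proposition \ref{energy}.
\end{proof}

The next lemma is the easy half of Hadamard's variational formula.

\begin{lem}\label{had}
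The function $I$ is nondecreasing, and $I'(\tau)\ge\int_{\Sigma_\tau}fW^p$ for almost every $\tau$.
\end{lem}

\begin{proof}
Monotonicity is clear. Fix $\tau>0$, and extend $v$ across $\Sigma_\tau$ as a $C^1$ function. Let $\zeta$ be a smooth function that vanishes near $S$ and satisfies $\zeta<f|\nabla v|$ on $\Sigma_\tau$. On $\Sigma_{\tau-h}$ we have $v=1+hf|\nabla v|+o(h)$. So $\min\{1,v-h\zeta\}$ is a competitor for $I(\tau-h)$ when $h>0$ is small. Expanding its energy and using the equation for $v$, we get
\[
I(\tau-h)\le I(\tau)+h\int_{\Sigma_\tau}\big(f|\nabla v|^p-p\zeta|\nabla v|^{p-1}\big)+o(h).
\]
Let $h\to0$, and then let $\zeta\to f|\nabla v|$ uniformly on $\Sigma_\tau$. Wherever $I$ is differentiable, we obtain
\[
I'(\tau)\ge\ep\int_{\Sigma_\tau}f|\nabla v|^p=\ep^{-\ep}\int_{\Sigma_\tau}fW^p\ge\int_{\Sigma_\tau}fW^p .\qedhere
\]
\end{proof}

Now let $\phi$ be admissible for $K_\tau$, and let $\delta>0$. Choose $L$ so large that Lemma \ref{iso} applies and $S$ encloses the support of $\phi$. Then $\phi+e^{-L/\ep}(1-\phi)$ is a competitor for $I(\tau)$. For small $\ep$, the two lemmas give
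\[
\int_M|\nabla\phi|^p\ge I(\tau)\ge I(0)+\int_0^\tau I'\ge I(0)+\tau\big(F(\ca K)-\delta\big).
\]
By \eqref{layer} and Lemma \ref{iso}, $\liminf_{\ep\to0}I(0)\ge\ca K$. Letting $\ep\to0$ and then $\delta\to0$ proves Proposition \ref{grow} in this case.

\subsection{The case that $K$ is disjoint from the horizon}

Let $\phi$ be admissible for $K_\tau$ and equal to $1$ near $\pt M$. Put $\tilde K=K\cup\{s\le s'\}$ with $s'>s_0$. The slice $s=s'$ moves by $ds/d\tau=f^2$, and $s_0$ is a stationary point of this equation. So if $s'$ is close to $s_0$, the two parts of $\tilde K$ stay disjoint up to time $\tau$, and $\phi$ is admissible for $\tilde K_\tau$. Since $\ca\tilde K\ge\ca K$ and $F$ is increasing, the first case gives
\[
\int_M|\nabla\phi|\ge\ca\tilde K+\tau F(\ca\tilde K)\ge\ca K+\tau F(\ca K).
\]
This completes the proof of Proposition \ref{grow}.\qed

\section{Proof of the main theorem}\label{s5}

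From now on $\nu$, $A$ and $H$ refer to the boundary $\Sigma$ of a region $K$. Near $\Sigma$, the unit field $\xi=f\nabla\rho$ is normal to the level sets of $\rho$, and $\dv\xi=H$ on $\Sigma$.

\begin{lem}\label{calib}
If $K'\subset K_\tau$ is compact and $\xi$ is smooth on the closure of $K_\tau\setminus K'$, then
\[
\ca K_\tau\le\ca K'+\int_{K_\tau\setminus K'}(\dv\xi)_+ .
\]
\end{lem}

\begin{proof}
Let $\phi$ be admissible for $K'$ and equal to $1$ near $K'$, and put $\theta_h=(1-\operatorname{dist}(\cdot,K_\tau)/h)_+$. Then $\phi+(1-\phi)\theta_h$ is admissible for $K_\tau$. Letting $h\to0$ gives
\[
\ca K_\tau\le\int_{M\setminus K_\tau}|\nabla\phi|+\int_{\Sigma_\tau}(1-\phi).
\]
The last term equals $\int_{K_\tau\setminus K'}\dv((1-\phi)\xi)$, which is at most $\int_{K_\tau\setminus K'}\big(|\nabla\phi|+(\dv\xi)_+\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{grow} and Lemma \ref{calib} give $\tau F(\ca K)\le\tau\int_\Sigma fH_++o(\tau)$. Hence
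\begin{equation}\label{ext}
\int_\Sigma fH_+\ge F(\ca K)\qquad\text{for every region }K.
\end{equation}
For $K=\overline\Omega$, this and \eqref{om} prove \eqref{mink}. On a slice $H=(n-1)f/s$, and equality holds.

Conversely, suppose that equality holds in \eqref{mink}. Then $\ca K=|\Sigma|$ by \eqref{om} and \eqref{ext}. Write $|\Sigma|=\omega\sigma^{n-1}$ and $\lambda=F'(|\Sigma|)=(n-2)/\sigma$. With $\mathring A$ the trace-free part of $A$, put
\[
\Lambda=\alpha fH+2\pt_\nu f-\lambda,\qquad \mathcal E=H\Lambda-f|\mathring A|^2,\qquad N=\{H=0\}.
\]
Note that $N\ne\Sigma$, because $H>0$ at a point of $\Sigma$ where $s$ is largest.

\emph{Step 1: $\mathcal E=0$.}
Let $\psi\in C^\infty(\Sigma)$ and $k>\max|\psi|$. For small $\tau>0$, let $K^\tau$ be the region obtained by moving $\Sigma$ to the graph $\Sigma^\tau=\{\rho=\tau\psi\}$. Then $K^\tau\subset K_{k\tau}$. Since $F(\ca K)=\int_\Sigma fH$, Lemma \ref{calib} and Proposition \ref{grow} give
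\[
\ca K^\tau\ge\ca K_{k\tau}-\tau\int_\Sigma(k-\psi)fH+o(\tau)\ge|\Sigma|+\tau\int_\Sigma\psi fH+o(\tau).
\]
Applying \eqref{ext} to $K^\tau$, we find
\begin{equation}\label{var}
\int_{\Sigma^\tau}fH_+\ge\int_\Sigma fH+\tau\lambda\int_\Sigma\psi fH+o(\tau).
\end{equation}
The variation has normal speed $f\psi$, so $\dot H=-\Delta_\Sigma(f\psi)-(|A|^2+\Ric(\nu,\nu))f\psi$. By \eqref{static}, $\Delta_\Sigma f+f\Ric(\nu,\nu)=-H\pt_\nu f$. Hence the derivative of $fH\,d\mu$ at $\tau=0$ is
\[
\big(\mathcal D\psi+f\psi(\mathcal E+\lambda H)\big)d\mu,\qquad\text{where }\mathcal D\psi=-\dv_\Sigma(f^2\nabla\psi).
\]
The right derivative of $fH_+\,d\mu$ equals this where $H>0$, and equals its positive part on $N$. Since $\int_\Sigma\mathcal D\psi=0$ and $\mathcal E=-f|A|^2$ on $N$, \eqref{var} yields
\begin{equation}\label{EL}
\int_\Sigma f\psi\,\mathcal E+\int_N\big(f^2\psi|A|^2-\mathcal D\psi\big)_+\ge0 .
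\end{equation}

Taking $\psi$ of either sign supported in $\Sigma\setminus N$, we see that $\mathcal E=0$ there. Next choose $\chi\in C_c^\infty(\Sigma\setminus N)$ with $\int_\Sigma\chi=|\Sigma|$. Solve $\mathcal D\psi=1-\chi$, and add a constant so that $\psi>0$. Then \eqref{EL} reads $\int_N\min\{f^2\psi|A|^2,1\}\le0$. So $\mathcal E=0$ almost everywhere on $N$, and by continuity $\mathcal E=0$ on $\Sigma$.

\emph{Step 2: $\Lambda=0$ and $\mathring A=0$.}
On any open subset of $\Sigma$ where $A=\kappa g$, the Codazzi equation and \eqref{static} give
\begin{equation}\label{cod}
(n-2)\nabla^\top\kappa=-\Ric(\nu)^\top,\qquad\nabla^\top\Lambda=n\kappa\nabla^\top f+f\Ric(\nu)^\top .
\end{equation}
On the open set $\{\Lambda<0\}$, the relations $H\Lambda=f|\mathring A|^2$ and $H\ge0$ force $A=0$. By \eqref{cod}, $\Lambda$ is constant on each component of this set. Such a component is therefore also closed, so it would be all of $\Sigma$, contrary to $N\ne\Sigma$. Thus $\Lambda\ge0$.

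On the other hand, $\int_\Sigma\pt_\nu f$ equals $0$ in case (i) and $b$ in case (ii). Hence
\[
\int_\Sigma\Lambda=\alpha F(|\Sigma|)-\lambda|\Sigma|+2\int_\Sigma\pt_\nu f=-2b+2\int_\Sigma\pt_\nu f\le0 .
\]
So $\Lambda=0$, and $\mathring A=0$ by Step 1.

\emph{Step 3: $s$ is constant on $\Sigma$.}
By \eqref{cod} and \eqref{radial},
\[
0=\nabla^\top\Lambda=n\Big(\kappa-\frac fs\langle e_r,\nu\rangle\Big)\nabla^\top f .
\]
Where $\nabla^\top s\ne0$ we thus have $\kappa=f\langle e_r,\nu\rangle/s$, and the equation $\Lambda=0$ becomes $s=\sigma\langle e_r,\nu\rangle$. If $s$ were not constant, its maximum and its minimum on $\Sigma$ would both be attained at limits of such points. There $\nu=\pm e_r$, so both extrema would equal $\sigma$, a contradiction. Hence $\Sigma$ is a slice.
\end{proof}

\begin{rem}\label{convention}
We indicate why the horizon must not be counted in the definition of outward minimizing in case (i). Nothing above depends on this remark.

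Let $n=3$, and double $M$ across the horizon, with $r$ the signed distance to it. Let $B\subset\mathbb S^2$ be a cap covering three quarters of the sphere. Let $Q\subset\{\delta\le r\le3\delta\}$ be a smooth thickening of $\{r=2\delta\}\times B$ with $\int_{\pt Q}|H|=O(1)$. Its strictly minimizing hull $Q'$ in the double lies in $\{0\le r\le3\delta\}$ and has $C^{1,1}$ boundary with $\int_{\pt Q'}|H|=O(1)$ \cite[\S1]{HI}. Projection onto the horizon shows that $|\pt Q'|\to\frac32|\pt M|$ as $\delta\to0$. The hull misses the horizon: otherwise $\pt Q'$ would contain it by the maximum principle, and would have area at least $2|\pt M|$.

Smoothing $Q'$ by \cite[Lemma 5.6]{HI} gives a null-homologous surface that is outward minimizing when the horizon is counted. For this surface the left side of \eqref{mink} is $O(\delta)$, while the right side tends to $2m(\sqrt{3/2}-1)>0$.
\end{rem}

\end{document}
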